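\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AOp}{\mathsf{A}}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\DOp}{\mathsf{D}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\FOp}{\mathsf{F}}
\newcommand{\HOp}{\mathsf{H}}
\newcommand{\KOp}{\mathsf{K}}
\newcommand{\MOp}{\mathsf{M}}
\newcommand{\NOp}{\mathsf{N}}
\newcommand{\OOp}{\mathsf{O}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\colC}{\mathbf{C}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\Oms}{\Omega_\sharp}
\newcommand{\Omf}{\Omega_{\mathrm{fin}}}
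\newcommand{\sSet}{s\mathcal{S}et}
\newcommand{\dgVect}{dg\mathcal{V}ect}
\newcommand{\dgCom}{dg\mathcal{C}om}
\newcommand{\BiMod}{\mathcal{B}i\mathcal{M}od}
\newcommand{\BiModc}{dg\mathcal{B}i\mathcal{M}od^{c}}
\newcommand{\HBiModc}{dgH\mathcal{B}i\mathcal{M}od^{c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CoEnd}{CoEnd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cyl}{Cyl}

\title[Operad modules with arbitrary nullary and unary operations]{Rational homotopy theory of operad modules with arbitrary nullary and unary operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct strict Sullivan models for simplicial operads, their bimodules and their algebras, with no restriction in arities zero and one. For nilpotent bimodules of finite type the models give an equivalence of rational homotopy categories.
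\end{abstract}

\maketitle

\section{Introduction}

Sullivan's functor $\Omega$ of piecewise polynomial forms does not send operads to cooperads, because the K\"unneth morphism points the wrong way. B.~Fresse \cite{FresseBook,FresseExt} overcame this by constructing an adjoint $\Oms$ to the arity-wise realization functor $\G$ on conilpotent dg Hopf cooperads. He proved that $\Oms(\POp)(r)\simeq\Omega(\POp(r))$ for a cofibrant operad $\POp$ of finite rational type, provided that $\POp(1)$ is connected. T.~Willwacher \cite[Theorem 1]{Willwacher} carried the theory over to $\POp$-$\QOp$-bimodules $\MOp$. He obtained a model category of dg Hopf bicomodules, a Quillen adjunction, and a comparison quasi-isomorphism
\begin{equation}\label{equ:comparison}
\Oms(\MOp)(r)\xrightarrow{\sim}\Omega(\MOp(r)).
\end{equation}
For \eqref{equ:comparison} he assumes that $\POp(1)$ and $\QOp(1)$ are connected and that $\POp$, $\QOp$ and $\MOp$ are all of finite type. In these works the spaces in arity zero are either empty or a point. As pointed out in \cite{Willwacher}, this leaves out algebras over an operad.

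The purpose of this paper is to remove the restrictions in arities zero and one, as well as the finiteness assumption on $\POp$. We allow cooperads that are not conilpotent, and we take for $\Oms(\POp)$ the largest cooperad contained in $\Omega(\POp)$. Our bicomodules are \emph{locally finite} in the sense of Definition \ref{def:lf}, a condition that holds automatically for one-colored objects without arity zero. We write $\HBiModc_{\COp,\DOp}$ for the category of locally finite dg Hopf $\COp$-$\DOp$-bicomodules, and $\BiMod_{\POp,\QOp}$ for the category of simplicial bimodules with the model structure of Berger--Moerdijk \cite{BMColored}. A simplicial set is \emph{of finite type} if its rational homology is finite dimensional in each degree.

\begin{introthm}\label{thm:main}
Let $\POp$ and $\QOp$ be cofibrant simplicial operads, with arbitrary spaces of nullary and unary operations. Set $\COp=\Oms(\POp)$ and $\DOp=\Oms(\QOp)$.
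\begin{enumerate}
\item The category $\HBiModc_{\COp,\DOp}$ has a cofibrantly generated model structure whose weak equivalences are the arity-wise quasi-isomorphisms.
\item Arity-wise realization is part of a Quillen adjunction
\[
\Oms\colon \BiMod_{\POp,\QOp}\rightleftarrows(\HBiModc_{\COp,\DOp})^{op}\colon\G .
\]
\item Let $r\geq0$. If $\QOp(0),\dots,\QOp(r)$ are of finite type, then $\Oms(\QOp)(r)\to\Omega(\QOp(r))$ is a quasi-isomorphism. If moreover $\MOp$ is a cofibrant bimodule with $\MOp(0),\dots,\MOp(r)$ of finite type, then so is $\Oms(\MOp)(r)\to\Omega(\MOp(r))$.
\item Let $\QOp$ be of finite type in all arities. Then the derived adjunction restricts to a contravariant equivalence between the homotopy category of bimodules that are arity-wise rational, nilpotent and of finite type, and the homotopy category of Hopf bicomodules that are arity-wise of finite Sullivan type.
\end{enumerate}
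The same holds for colored operads $\POp$ and $\QOp$ on arbitrary sets of colors.
\end{introthm}

The terms in (4) are recalled in section \ref{sec:forms}, and the colored form of (3) is Theorem \ref{thm:comparison} together with Corollary \ref{cor:operads}. Already the first half of (3) strengthens Fresse's comparison theorem \cite[Theorem 2.3]{FresseExt}. After cofibrant replacement it gives a strict dg Hopf cooperad model for every simplicial operad of finite type, for instance for the $O(n)$-framed little disks operad. Part (4) contains a Sullivan theory for algebras over any cofibrant simplicial operad, see Corollary \ref{cor:algebras}.

None of the hypotheses on the operads or on finiteness in (3) can be omitted, as we show in the appendix. In particular the operads have to be cofibrant. This is not listed among the assumptions of \cite[Theorem 1]{Willwacher}, but \eqref{equ:comparison} is deduced there from a theorem on cofibrant colored operads, and the example in section \ref{sec:ex cofibrant} shows that it is needed there too. In positive arities, (1) and (2) hold without cofibrancy, see section \ref{sec:positive}. We neither construct nor use a model structure on the category of all dg Hopf cooperads.

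Related results are known in the linear setting. Roca i Lucio \cite[Theorem 2.25]{RiL} uses a Sweedler dual and homotopy transfer to compare algebras and coalgebras with homology of finite type over a cofibrant dg operad, see also \cite{LGRiL}. Petersen, Roca i Lucio and Yalin \cite{PRY} prove a rectification theorem for such coalgebras. These theorems concern chain complexes with cooperations indexed by a dg operad. Here we have to produce a strict cooperad and strict coactions, all compatible with a strictly commutative product.

\subsection*{Sketch of the construction}
We define $\Oms$ by a formula modeled on Sweedler's finite dual \cite{Sweedler}. To compute its cohomology we first consider a cofibrant algebra $X$ of finite type over a cofibrant operad. We show that every invariant subcomplex of finite type of $\Omega(X)$ is contained in the image of a quasi-isomorphism $E\to\Omega(X)$, with $E$ a coalgebra of finite type. This is a relative homotopy transfer statement. We prove it with endomorphism operads of diagrams, in the manner of Berger--Moerdijk \cite{BMAxiomatic}.

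Next, following Willwacher, we encode a triple $(\POp,\MOp,\QOp)$ in a colored operad. In the presence of nullary operations we have no control over the size of this operad. However, the components of $\MOp$ and $\QOp$ indexed by the subsets of a fixed finite set form a free algebra over a closely related cofibrant operad. The transfer statement needs finiteness only for the algebra, and so (3) follows. The argument does not rely on the earlier comparison theorems.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. In section \ref{sec:sharp} we introduce locally finite bicomodules and the functor $\Oms$. Section \ref{sec:algebras} contains the transfer argument, from which section \ref{sec:triples} derives part (3) of Theorem \ref{thm:main}. The other parts are proved in section \ref{sec:bimodules}. Section \ref{sec:special} treats algebras and the relation to the conilpotent theory, and the appendix contains the counterexamples.

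\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\QQ$. Complexes are non-negatively graded cochain complexes unless we say otherwise, and a complex is \emph{of finite type} if it is finite dimensional in each degree. The categories $\dgVect$ of complexes and $\dgCom$ of unital dg commutative algebras are combinatorial model categories, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations \cite{BG,FresseBook}. The cofibrations of $\dgVect$ are the maps that are injective in positive degrees. The symmetric algebra functor $\Sym\colon\dgVect\to\dgCom$ is left Quillen. The zero algebra is allowed.

\subsection{Colored operads and bimodules}
Let $\colC$ be any set. A \emph{$\colC$-colored set} is a finite, possibly empty, set $S$ with a color $c_s\in\colC$ for each $s\in S$. An \emph{arity} is a pair $(S;c)$ of a colored set and an output color. A \emph{collection} $\AOp$ consists of objects $\AOp(S;c)$ that are functorial for color preserving bijections of $S$. Subcollections are required to be preserved by these bijections and by the differential, if there is one. A collection is of finite type if each of its components is.

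For a map $f\colon S\to T$ between colored sets, which need not be surjective or respect colors, we set
\[
S_t=f^{-1}(t),\qquad \AOp[f]=\prod_{t\in T}\AOp(S_t;c_t).
\]
For collections of complexes the product is replaced by the tensor product. A simplicial operad is a collection with units and compositions
\[
\gamma_f\colon\AOp(T;c)\times\AOp[f]\to\AOp(S;c)
\]
subject to the usual axioms. Let $\POp$ and $\QOp$ be operads on disjoint sets of colors $\colC_1$ and $\colC_2$. A $\POp$-$\QOp$-bimodule is a collection $\MOp(S;c)$, with $S$ colored by $\colC_2$ and $c\in\colC_1$, with commuting left and right actions
\[
\lambda_f\colon\POp(T;c)\times\MOp[f]\to\MOp(S;c),\qquad
\rho_f\colon\MOp(T;c)\times\QOp[f]\to\MOp(S;c).
\]
Here $T$ is colored by $\colC_1$ in the first case and by $\colC_2$ in the second. From now on all operads may be colored.

Reversing the arrows, we obtain the notions of dg cooperad and dg bicomodule in $\dgVect$, and of (dg) Hopf cooperad and Hopf bicomodule in $\dgCom$. We denote their structure maps by $\gamma_f^*$, $\lambda_f^*$ and $\rho_f^*$. All tensor products are the ordinary ones, and no conilpotence is imposed.

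\subsection{Differential forms}\label{sec:forms}
Let $\Omega_n=\Omega(\Delta^n)$ be the algebra of polynomial forms on the $n$-simplex. For an algebra $A$ and complexes $V,V'$ we define simplicial sets
\begin{gather*}
\G(A)=\Mor_{\dgCom}(A,\Omega_\bullet),\qquad
\R(V)=\Mor_{\dgVect}(V,\Omega_\bullet)=\G(\Sym V),\\
\Map(V,V')=\Mor_{\dgVect}(V,\Omega_\bullet\otimes V').
\end{gather*}
Maps $K\to\G(A)$ correspond to algebra maps $A\to\Omega(K)$, and maps $K\to\R(V)$ to chain maps $V\to\Omega(K)$. The functor $\G$ sends tensor products to products. Both $\G$ and $\R$ send (acyclic) cofibrations to (acyclic) Kan fibrations \cite[section 8]{BG}.

\begin{lemm}\label{lem:kunneth}
The K\"unneth map $\Omega(K)\otimes\Omega(L)\to\Omega(K\times L)$ is injective. It is a quasi-isomorphism if $K$ and $L$ are of finite type.
\end{lemm}
\begin{proof}
The second assertion is the K\"unneth theorem. For the first, note that $\Omega(K)$ embeds into the product of the algebras of forms on the simplices of $K$, and that the map $(\prod V_i)\otimes(\prod W_j)\to\prod V_i\otimes W_j$ is injective for vector spaces. So we may take $K=\Delta^p$ and $L=\Delta^q$. Restricting further to a non-degenerate top simplex of the product gives a map $\Omega_p\otimes\Omega_q\to\Omega_{p+q}$. It is induced by an affine change of coordinates, and so it is an isomorphism.
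\end{proof}

We henceforth regard $\Omega(K)\otimes\Omega(L)$ as a subalgebra of $\Omega(K\times L)$, and similarly for several factors.

\begin{lemm}\label{lem:frames}
\begin{enumerate}
\item An inclusion of complexes $V_0\subset V$ induces a Kan fibration $\Map(V,V')\to\Map(V_0,V')$.
\item A quasi-isomorphism $V'\to\Omega(K)$ induces a weak equivalence
\[
\Map(V,V')\to\Mor_{\dgVect}(V,\Omega(\Delta^\bullet\times K))=\Map(K,\R(V)).
\]
\end{enumerate}
\end{lemm}
\begin{proof}
The matching maps of the simplicial complexes $\Omega_\bullet\otimes V'$ and $\Omega(\Delta^\bullet\times K)$ are the restrictions from $\Delta^n$ to $\partial\Delta^n$, which are surjective. All their simplicial operators are quasi-isomorphisms. So both are simplicial resolutions in $\dgVect$, and in (2) the map between them is a levelwise quasi-isomorphism. Since every complex is cofibrant, the assertions are the standard properties of maps into simplicial resolutions \cite[section 16.5]{Hirschhorn}.
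\end{proof}

We call a simplicial set nilpotent, or rational, if each of its components is. We call $A\in\dgCom$ \emph{of finite Sullivan type} if it is a finite, possibly empty, product of algebras with $H^0=\QQ$ whose minimal models have finitely many generators in each degree. This property is invariant under quasi-isomorphisms, because the idempotents of $A$ lie in $H^0(A)\subset A^0$.

\begin{thm}[Sullivan, Bousfield--Gugenheim {\cite[sections 9--11]{BG}}]\label{thm:BG}
\leavevmode
\begin{enumerate}
\item If $A$ is cofibrant and of finite Sullivan type, then $\G(A)$ is rational, nilpotent and of finite type, and $A\to\Omega(\G(A))$ is a quasi-isomorphism.
\item If $K$ is nilpotent and of finite type, and $A\to\Omega(K)$ is a cofibrant replacement, then $A$ is of finite Sullivan type and $K\to\G(A)$ is the componentwise rationalization. It is a weak equivalence if $K$ is rational.
\end{enumerate}
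\end{thm}

The reference treats the connected case, to which the general case reduces as follows. If $A=\prod_ie_iA$ with finitely many idempotents $e_i$, then $\G(A)=\coprod_i\G(e_iA)$, since $0$ and $1$ are the only idempotents of $\Omega_n$. Moreover, $A\to e_iA$ is the pushout of the cofibration $\Sym(\QQ)\to\Sym(0)$ along the map given by $1-e_i$. Hence $e_iA$ is cofibrant if $A$ is.

\subsection{Transfer of model structures}
We use three existence theorems.

\begin{thm}[Berger--Moerdijk {\cite[Theorem 2.1]{BMColored}}]
The algebras over a colored simplicial operad form a cofibrantly generated model category, in which weak equivalences and fibrations are detected on the underlying simplicial sets.
\end{thm}

This applies in particular to operads on a fixed set of colors and to $\BiMod_{\POp,\QOp}$. Cofibrancy of simplicial operads, bimodules and algebras always refers to these structures.

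\begin{thm}[{\cite[Theorem 2.23]{BHKKRS}}]\label{thm:left}
Let $U\colon\mathcal C\to\mathcal M$ be a colimit preserving functor from a locally presentable category to a combinatorial model category. Call $f$ a cofibration or a weak equivalence if $U(f)$ is one. If every morphism with the right lifting property against all cofibrations is a weak equivalence, then these classes define a combinatorial model structure on $\mathcal C$.
\end{thm}

\begin{thm}[Kan, see {\cite[Theorem 11.3.2]{Hirschhorn}}]\label{thm:right}
Let $F\colon\mathcal M\rightleftarrows\mathcal C\colon U$ be an adjunction, with $\mathcal C$ locally presentable and $\mathcal M$ a model category with sets $\mathcal I$ and $\mathcal J$ of generating cofibrations and acyclic cofibrations. If $U$ sends relative $F(\mathcal J)$-cell complexes to weak equivalences, then $\mathcal C$ has a model structure generated by $F(\mathcal I)$ and $F(\mathcal J)$, whose weak equivalences and fibrations are detected by $U$.
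\end{thm}

\section{Differential forms on operads and bimodules}\label{sec:sharp}

\subsection{Locally finite bicomodules}
Let $\NOp$ be a left comodule over a dg cooperad $\COp$, for example $\COp$ itself. A subcollection $\NOp'\subset\NOp$ is a \emph{left subcomodule} if $\lambda_f^*\NOp'(S;c)\subset\COp(T;c)\otimes\NOp'[f]$ for all $f\colon S\to T$ and all $c$.

Let $x\in\NOp(S;c)$ be homogeneous. An \emph{inner factor} of $x$ is an element of $\NOp(S_t;c_t)$ obtained from some $\lambda_f^*(x)$ by applying homogeneous linear forms to all the other tensor factors. Let $\langle x\rangle$ be the graded collection spanned by the inner factors of $x$ and their relabelings. By linear algebra, $\lambda_f^*(x)\in\COp(T;c)\otimes\langle x\rangle[f]$ for all $f$.

\begin{lemm}\label{lem:generated}
The collection $\langle x\rangle+d\langle x\rangle$ is a left subcomodule containing $x$. If $\NOp=\COp$, then it is of finite type.
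\end{lemm}
\begin{proof}
Taking $T$ to be a point and applying the counit shows that $x\in\langle x\rangle$. Let $y$ be an inner factor coming from $f\colon S\to T$ and $t\in T$, and let $g\colon S_t\to U$ be a map. Define $h\colon S\to(T\setminus\{t\})\sqcup U$ to be $g$ on $S_t$ and $f$ elsewhere. By coassociativity, applying $\lambda_g^*$ to the factor $t$ of $\lambda_f^*(x)$ has the same result as applying a partial cocomposition to the factor of $\lambda_h^*(x)$ in $\COp$. Hence $\lambda_g^*(y)\in\COp(U;c_t)\otimes\langle x\rangle[g]$. Since $\lambda_g^*$ is a chain map, the first assertion follows.

If $\NOp=\COp$, then $\gamma_f^*$ is the partial cocomposition
\[
\COp(S;c)\to\COp((S\setminus S_t)\sqcup\{t\};c)\otimes\COp(S_t;c_t)
\]
followed by a map applied to the first factor only. So $\langle x\rangle(S';c')$ lies in the span of the second factors of finitely many tensors, one for each color preserving injection $S'\to S$. It is therefore finite dimensional.
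\end{proof}

\begin{defn}\label{def:lf}
Let $\NOp$ be a dg $\COp$-$\DOp$-bicomodule. A \emph{finite pair} for $\NOp$ consists of a left $\COp$-subcomodule $\NOp'\subset\NOp$ and a left $\DOp$-subcomodule $\DOp'\subset\DOp$, both of finite type, such that
\[
\rho_f^*\NOp'(S;c)\subset\NOp(T;c)\otimes\DOp'[f]\qquad\text{for all $f\colon S\to T$ and all $c$.}
\]
We call $\NOp$ \emph{locally finite} if each of its elements lies in $\NOp'$ for some finite pair $(\NOp',\DOp')$. We denote the category of locally finite dg bicomodules by $\BiModc_{\COp,\DOp}$. For Hopf cooperads $\COp$ and $\DOp$, we denote by $\HBiModc_{\COp,\DOp}$ the category of Hopf bicomodules whose underlying dg bicomodule is locally finite.
\end{defn}

\begin{lemm}\label{lem:lf}
\begin{enumerate}
\item Subobjects and quotients of locally finite bicomodules are locally finite, and so are sums of locally finite subobjects.
\item A Hopf bicomodule whose components are generated as algebras by a locally finite dg subbicomodule is locally finite.
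\item If the sets of colors are finite and $\NOp$ and $\DOp$ vanish for $S=\emptyset$, then $\NOp$ is locally finite.
\end{enumerate}
\end{lemm}
\begin{proof}
A finite pair remains one if we intersect $\NOp'$ with a subbicomodule or replace it by its image under a morphism. The sum of two finite pairs is a finite pair. This gives (1). In the Hopf case, the multiples of the algebra units form a finite pair, and so does the arity-wise product $(\NOp_1'\NOp_2',\DOp_1'\DOp_2')$ of two finite pairs. This gives (2).

In the situation of (3) only surjective maps $f$ contribute, so up to relabeling each element has finitely many non-zero coactions. Thus $\NOp'=\langle x\rangle+d\langle x\rangle$ is spanned by the relabelings of finitely many elements. Their right coactions involve finitely many elements of $\DOp$, which lie in a left subcomodule $\DOp'$ of finite type by Lemma \ref{lem:generated}.
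\end{proof}

\subsection{The functor $\Oms$}
For a simplicial collection $\AOp$, let $\Omega(\AOp)$ be the collection of the algebras $\Omega(\AOp(S;c))$. If $\AOp$ is an operad, we call a subcollection $\KOp\subset\Omega(\AOp)$ \emph{stable} if pullback along the compositions satisfies
\[
\gamma_f^*\KOp(S;c)\subset\KOp(T;c)\otimes\KOp[f]\subset\Omega(\AOp(T;c)\times\AOp[f]).
\]
By the injectivity in Lemma \ref{lem:kunneth}, a stable subcollection is a dg cooperad. Its counit is evaluation at the operadic units. Sums of stable subcollections are stable, and the subalgebras generated by a stable subcollection again form a stable subcollection. Hence there is a largest stable subcollection
\[
\Oms(\AOp)\subset\Omega(\AOp),
\]
and it is a Hopf cooperad.

Let $\MOp$ be a $\POp$-$\QOp$-bimodule, and put $\COp=\Oms(\POp)$ and $\DOp=\Oms(\QOp)$. We call a subcollection $\NOp\subset\Omega(\MOp)$ stable if
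\[
\lambda_f^*\NOp(S;c)\subset\COp(T;c)\otimes\NOp[f],\qquad
\rho_f^*\NOp(S;c)\subset\NOp(T;c)\otimes\DOp[f].
\]
It is then a dg bicomodule. By Lemma \ref{lem:lf}(1) and (2) there is a largest locally finite stable subcollection $\Oms(\MOp)\subset\Omega(\MOp)$, and it is an object of $\HBiModc_{\COp,\DOp}$.

In the other direction, applying $\G$ in each arity turns Hopf cooperads into operads and Hopf bicomodules into bimodules. The inclusions $\COp\subset\Omega(\POp)$ and $\DOp\subset\Omega(\QOp)$ are adjoint to operad morphisms $\POp\to\G(\COp)$ and $\QOp\to\G(\DOp)$. We use these to view $\G(\NOp)$ as a $\POp$-$\QOp$-bimodule.

\begin{prop}\label{prop:adjunction}
For a Hopf cooperad $\KOp$ and for $\NOp\in\HBiModc_{\COp,\DOp}$ there are natural bijections
\[
\Mor(\AOp,\G(\KOp))\cong\Mor(\KOp,\Oms(\AOp)),\qquad
\Mor(\MOp,\G(\NOp))\cong\Mor(\NOp,\Oms(\MOp)).
\]
\end{prop}
\begin{proof}
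A morphism of collections $\MOp\to\G(\NOp)$ is the same as a morphism of collections of algebras $\phi\colon\NOp\to\Omega(\MOp)$. It respects the actions if and only if
\[
\lambda_f^*\phi=(\id\otimes\phi^{\otimes T})\lambda_f^*,\qquad \rho_f^*\phi=(\phi\otimes\id)\rho_f^*
\]
for all $f$. In this case the image of $\phi$ is stable, and it is locally finite by Lemma \ref{lem:lf}(1). So $\phi$ takes values in $\Oms(\MOp)$, and the two equations say precisely that it is a morphism of bicomodules. The argument for operads is the same, with compatibility with the units corresponding to compatibility with the counits.
\end{proof}

\subsection{Coalgebras over simplicial operads}
Let $\OOp$ be a simplicial operad, whose colors we denote by $k$. For a family $X=(X_k)$ of simplicial sets and a colored set $T$ we write $X^T=\prod_{t\in T}X_{k_t}$. For a family $V=(V_k)$ of complexes, which in this subsection may be $\mathbb Z$-graded, we similarly write $V^{\otimes T}$. We have simplicial operads
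\[
\End_X(T;k)=\Map(X^T,X_k),\qquad\CoEnd_V(T;k)=\Map(V_k,V^{\otimes T}).
\]
The $n$-simplices of the second are the chain maps $V_k\to\Omega_n\otimes V^{\otimes T}$, and they are composed $\Omega_n$-linearly. An \emph{$\OOp$-coalgebra} is a family $V$ with an operad morphism $\OOp\to\CoEnd_V$, written $o\mapsto\delta_o$.

\begin{lemm}\label{lem:coefficients}
Let $V$ be an $\OOp$-coalgebra with each $V_k$ bounded below and of finite type. Then the maps $\delta_o$ are the restrictions of unique chain maps
\[
\delta_T\colon V_k\to\Oms(\OOp)(T;k)\otimes V^{\otimes T},
\]
and these make $V$ a coalgebra over the cooperad $\Oms(\OOp)$.
\end{lemm}
\begin{proof}
In each cohomological degree, $\Omega_\bullet\otimes V^{\otimes T}$ is a finite direct sum of simplicial vector spaces $\Omega_\bullet^j$. Hence a simplicial map $K\to\Map(V_k,V^{\otimes T})$ is the same as a chain map $V_k\to\Omega(K)\otimes V^{\otimes T}$. This gives equivariant and counital maps $\delta_T$ with values in $\Omega(\OOp(T;k))\otimes V^{\otimes T}$. Compatibility with the composition along $f\colon S\to T$ reads, up to reordering the factors,
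\begin{equation}\label{equ:coassociative}
(\gamma_f^*\otimes\id)\,\delta_S=\Bigl(\id\otimes\bigotimes_{t\in T}\delta_{S_t}\Bigr)\delta_T .
\end{equation}
Let $\KOp(T;k)$ be spanned by the coefficients $(\id\otimes\xi)\delta_T(v)$, where $v\in V_k$ and $\xi$ is a homogeneous linear form on $V^{\otimes T}$. These spaces form a subcollection of $\Omega(\OOp)$, and $\delta_T$ takes values in $\KOp(T;k)\otimes V^{\otimes T}$. By \eqref{equ:coassociative} the subcollection $\KOp$ is stable, so it lies in $\Oms(\OOp)$.
\end{proof}

\section{Finite models for operadic algebras}\label{sec:algebras}

\subsection{Invariant subcomplexes}
Let $E=(E_k)$ be a family of complexes. The operad $\CoEnd_E$ acts on the family $\R(E)$: an $n$-simplex $\delta$ sends $n$-simplices $\phi_t\colon E_{k_t}\to\Omega_n$ to the composite of $\delta$, of $\id\otimes\bigotimes_t\phi_t$, and of the product of $\Omega_n$. We write $\delta_\R$ for this operation. In particular, $\R(E)$ is an $\OOp$-algebra if $E$ is an $\OOp$-coalgebra.

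Let $X$ be an $\OOp$-algebra, and write $o_X\colon\Delta^n\times X^T\to X_k$ for the action of an $n$-simplex $o$ of $\OOp(T;k)$. A map $X\to\R(E)$ is a morphism of $\OOp$-algebras if and only if its adjoint $\psi\colon E\to\Omega(X)$ satisfies
\begin{equation}\label{equ:equivariant}
o_X^*\,\psi=(\id\otimes\psi^{\otimes T})\,\delta_o\qquad\text{for all simplices $o$.}
\end{equation}

For a family of subcomplexes $B_k\subset\Omega(X_k)$, let $\End_{X,B}\subset\End_X$ be the suboperad whose $n$-simplices are the maps $\mu\colon\Delta^n\times X^T\to X_k$ with $\mu^*B_k\subset\Omega_n\otimes B^{\otimes T}$. We call $B$ \emph{invariant} if $\OOp\to\End_X$ factors through $\End_{X,B}$. In this case $\delta_o=o_X^*|_B$ makes $B$ an $\OOp$-coalgebra, and the tautological map $X\to\R(B)$ is a morphism of algebras. Conversely, the image of any $\psi$ satisfying \eqref{equ:equivariant} is invariant.

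The sum of two invariant families is invariant. We denote by $\Omf(X)\subset\Omega(X)$ the union of all invariant families of finite type.

\begin{thm}\label{thm:algebra}
Let $\OOp$ be a cofibrant simplicial operad, and let $X$ be a cofibrant $\OOp$-algebra with every $X_k$ of finite type. Then $\Omf(X)\to\Omega(X)$ is a quasi-isomorphism in each color.
\end{thm}

No finiteness is required of $\OOp$. The proof rests on the following statement.

\subsection{Relative homotopy transfer}

\begin{prop}\label{prop:transfer}
In the situation of Theorem \ref{thm:algebra}, let $B\subset\Omega(X)$ be invariant and of finite type. Then there are an $\OOp$-coalgebra $E\supset B$ of finite type and a quasi-isomorphism $\psi\colon E\to\Omega(X)$ that satisfies \eqref{equ:equivariant} and extends the inclusion of $B$.
\end{prop}
\begin{proof}
We first choose the underlying complexes. The cohomology of $\Omega(X_k)/B_k$ is of finite type. Pick cocycles representing a basis of it, and let $E_k\subset\Omega(X_k)$ be the preimage of their span. Then $E_k$ is of finite type and contains $B_k$. Its inclusion into $\Omega(X_k)$ is a quasi-isomorphism by the five lemma.

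The inclusions give maps $b\colon X\to\R(B)$ and $e\colon X\to\R(E)$, and a fibration $p\colon\R(E)\to\R(B)$ with $pe=b$. In each color, factor $(\id,e)$ as a weak equivalence followed by a Kan fibration,
\[
X\xrightarrow{\ j\ }Y\xrightarrow{(u,v)}W:=X\times_{\R(B)}\R(E).
\]
The map $u\colon Y\to X$ is a composite of fibrations, and it is acyclic since $uj=\id$. The adjoint $v^\flat\colon E\to\Omega(Y)$ of $v$ is a quasi-isomorphism, because $j^*v^\flat$ is the inclusion of $E$. By Lemma \ref{lem:kunneth} we obtain quasi-isomorphisms
\begin{equation}\label{equ:EY}
E^{\otimes T}\xrightarrow{\sim}\Omega(Y^T)
\end{equation}
for all colored sets $T$, including the empty one.

Let $\FOp\subset\OOp\times\CoEnd_E\times\End_Y$ consist of the simplices $(o,\delta,\mu)$ such that
\begin{equation}\label{equ:conditions}
\delta|_B=o_X^*|_B,\qquad u\mu=o_Xu^T,\qquad v\mu=\delta_\R v^T .
\end{equation}
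Each condition says that a fixed map commutes with the operations. Hence $\FOp$ is a suboperad. We claim that the projection $\FOp\to\OOp$ is an acyclic fibration.

Fix an arity $(T;k)$, put $O=\OOp(T;k)$, and form the fiber products
\begin{align*}
F_E&=O\times_{\Map(B_k,E^{\otimes T})}\Map(E_k,E^{\otimes T}),\\
F_0&=O\times_{\Map(Y^T,\R(B_k))}\Map(Y^T,\R(E_k)),\\
F_Y&=O\times_{\Map(Y^T,X_k)}\Map(Y^T,Y_k).
\end{align*}
The three maps out of $O$ send $o$ to $o_X^*|_B$, to $b\,o_Xu^T$ and to $o_Xu^T$, respectively. Since $b$ is a morphism of algebras and $bu=pv$, we have $b\,o_Xu^T=o_{\R(B)}(pv)^T$. So the diagram
\[
\begin{tikzcd}[column sep=small]
O\ar{r}\ar[equal]{d}&\Map(B_k,E^{\otimes T})\ar{d}&\Map(E_k,E^{\otimes T})\ar{l}\ar{d}\\
O\ar{r}&\Map(Y^T,\R(B_k))&\Map(Y^T,\R(E_k))\ar{l}
\end{tikzcd}
\]
commutes, where the vertical maps are induced by \eqref{equ:EY}. They are weak equivalences by Lemma \ref{lem:frames}(2). The two maps pointing left are fibrations, by Lemma \ref{lem:frames}(1) and because $p$ is one. Since $\sSet$ is right proper, the induced map $F_E\to F_0$, $(o,\delta)\mapsto(o,\delta_\R v^T)$, is a weak equivalence. We also see that $F_E\to O$ is a fibration.

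Next, $F_0=O\times_{\Map(Y^T,X_k)}\Map(Y^T,W_k)$. Therefore the map $F_Y\to F_0$, $(o,\mu)\mapsto(o,v\mu)$, is a base change of the fibration $\Map(Y^T,Y_k)\to\Map(Y^T,W_k)$. Similarly, $F_Y\to O$ is an acyclic fibration because $u$ is one. Finally, \eqref{equ:conditions} says that
\[
\FOp(T;k)=F_E\times_{F_0}F_Y .
\]
Hence $\FOp(T;k)\to F_E\to O$ is a composite of fibrations. By right properness, the same map written as $\FOp(T;k)\to F_Y\to O$ is a composite of weak equivalences. This proves the claim.

As $\OOp$ is cofibrant, the operad morphism $\FOp\to\OOp$ has a section. It makes $E$ an $\OOp$-coalgebra and $Y$ an $\OOp$-algebra, in such a way that $u$ and $v$ are morphisms of algebras. As $X$ is cofibrant, the acyclic fibration $u$ has a section $s$ in the category of algebras. Let $\psi=s^*v^\flat$ be the adjoint of the algebra morphism $vs\colon X\to\R(E)$. It satisfies \eqref{equ:equivariant} and is a quasi-isomorphism. Its restriction to $B$ is adjoint to $pvs=bus=b$, and so it is the inclusion.
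\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
The image of a map $\psi$ as in Proposition \ref{prop:transfer} is invariant and of finite type, so $\psi$ factors through $\Omf(X)$. Taking $B=0$ shows that $\Omf(X)\to\Omega(X)$ is surjective on cohomology. Now let $z\in\Omf(X)$ be a cocycle that is exact in $\Omega(X)$, and apply the proposition to a family $B$ containing $z$. Since $\psi$ is a quasi-isomorphism with $\psi(z)=z$, we have $z=dw$ for some $w\in E$. Then $z=d\psi(w)$ is exact in $\Omf(X)$.
\end{proof}

\section{The comparison theorem for triples}\label{sec:triples}

In this section we prove the colored form of Theorem \ref{thm:main}(3).

\begin{thm}\label{thm:comparison}
Let $\POp$ and $\QOp$ be cofibrant simplicial operads on sets of colors $\colC_1$ and $\colC_2$, and let $\MOp$ be a cofibrant $\POp$-$\QOp$-bimodule. Let $Z$ be a $\colC_2$-colored set. Suppose that $\MOp(S;c)$ for $c\in\colC_1$ and $\QOp(S;c)$ for $c\in\colC_2$ are of finite type for all subsets $S\subset Z$. Then the inclusions
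\[
\Oms(\MOp)(Z;c)\to\Omega(\MOp(Z;c)),\qquad\Oms(\QOp)(Z;c)\to\Omega(\QOp(Z;c))
\]
are quasi-isomorphisms for all $c$.
\end{thm}

For $\colC_1=\emptyset$ the data $\POp$ and $\MOp$ are vacuous, and we obtain:

\begin{cor}\label{cor:operads}
Let $\QOp$ be a cofibrant simplicial operad on any set of colors. If $\QOp(S;c)$ is of finite type for all $S\subset Z$ and all $c$, then $\Oms(\QOp)(Z;c)\to\Omega(\QOp(Z;c))$ is a quasi-isomorphism for all $c$.
\end{cor}

\subsection{Two auxiliary operads}
Put $\colC=\colC_1\sqcup\colC_2$. A $\colC$-colored operad $\FOp$ has an underlying triple $\pi(\FOp)$. It consists of the restrictions of $\FOp$ to $\colC_1$ and to $\colC_2$, and of the bimodule of operations with inputs in $\colC_2$ and output in $\colC_1$. As in \cite{Willwacher}, let $\AOp$ be the $\colC$-colored operad generated by $\POp$, $\MOp$ and $\QOp$, with relations given by their units, compositions and actions. It comes with a morphism of triples
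\[
i\colon(\POp,\MOp,\QOp)\to\pi(\AOp),
\]
and operad morphisms $\AOp\to\FOp$ correspond to morphisms of triples $(\POp,\MOp,\QOp)\to\pi(\FOp)$. In the presence of nullary operations $i$ need not be an isomorphism.

We now define an operad $\AOp_Z$ whose colors are the pairs $(S,c)$ with $S\subset Z$ and $c\in\colC$. Its spaces of operations are
\[
\AOp_Z\bigl((S_t,c_t)_{t\in T};(S,c)\bigr)=
\begin{cases}
\AOp(T;c)&\text{if $S$ is the disjoint union of the $S_t$,}\\
\emptyset&\text{otherwise,}
\end{cases}
\]
and its units and compositions are those of $\AOp$. The functor $(-)_Z$ has a right adjoint $\Pi$, given by
\[
(\Pi\FOp)(T;c)=\prod_{(S_t)}\FOp\Bigl((S_t,c_t)_{t\in T};\bigl(\textstyle\bigsqcup_tS_t,c\bigr)\Bigr).
\]
The product runs over the families of pairwise disjoint subsets of $Z$. To compose along a map $g\colon T\to U$ in the factor indexed by $(S_t)_{t\in T}$, one assigns to $u\in U$ the subset $\bigsqcup_{g(t)=u}S_t$ and composes in $\FOp$.

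\begin{lemm}\label{lem:AZ}
The operad $\AOp_Z$ is cofibrant. Moreover, whenever $S$ is the disjoint union of the $S_t$, we have
\[
\Oms(\AOp_Z)\bigl((S_t,c_t)_{t\in T};(S,c)\bigr)\subset\Oms(\AOp)(T;c).
\]
\end{lemm}
\begin{proof}
Let $\FOp\to\FOp'$ be an acyclic fibration of $\colC$-colored operads, and consider a morphism $(\POp,\MOp,\QOp)\to\pi(\FOp')$. We first lift it on the cofibrant operads $\POp$ and $\QOp$. The middle component of $\pi(\FOp)\to\pi(\FOp')$ then becomes an acyclic fibration of $\POp$-$\QOp$-bimodules, and we can lift on $\MOp$ as well. So $\AOp$ is cofibrant. Since $\Pi$ preserves acyclic fibrations, $\AOp_Z$ is cofibrant too.

Let $\KOp(T;c)\subset\Omega(\AOp(T;c))$ be the sum of the left-hand sides over all families $(S_t)$. Given such a family and any $g\colon T\to U$, the composition $\gamma_g$ of $\AOp$ is a composition of $\AOp_Z$, with subsets assigned to $U$ as above. Hence $\KOp$ is stable, and so $\KOp\subset\Oms(\AOp)$.
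\end{proof}

\subsection{A triple as a free algebra}
For $S\subset Z$ set
\[
X_{(S,c)}=\begin{cases}\MOp(S;c)&\text{for $c\in\colC_1$,}\\ \QOp(S;c)&\text{for $c\in\colC_2$.}\end{cases}
\]
Let $\POp$ act on this family through the maps $\lambda_f$, let $\MOp$ act through the $\rho_f$, and let $\QOp$ act through the $\gamma_f$. The operad and bimodule axioms say that this is a morphism of triples $(\POp,\MOp,\QOp)\to\pi(\Pi\End_X)$. By the two adjunctions, $X$ is an $\AOp_Z$-algebra.

For $s\in Z$ let $1_s\in X_{(\{s\},c_s)}$ be the unit of $\QOp$. For a simplex $x$ of $X_{(S,c)}$ we may regard $i(x)\in\AOp(S;c)$ as an operation of $\AOp_Z$ with input colors $(\{s\},c_s)$, $s\in S$. The unit axiom then reads
\begin{equation}\label{equ:unit}
x=i(x)\bigl((1_s)_{s\in S}\bigr).
\end{equation}

\begin{lemm}\label{lem:free}
The $\AOp_Z$-algebra $X$ is free on the vertices $1_s$, $s\in Z$. In particular it is cofibrant.
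\end{lemm}
\begin{proof}
Let $Y$ be an algebra with vertices $y_s\in Y_{(\{s\},c_s)}$. By \eqref{equ:unit}, a morphism sending $1_s$ to $y_s$ must be given by $\phi(x)=i(x)((y_s)_{s\in S})$. Conversely, this formula defines a map with $\phi(1_s)=y_s$. It commutes with the operations coming from $\POp$, $\MOp$ and $\QOp$, because $i$ is a morphism of triples and the action on $Y$ is associative. These operations generate $\AOp_Z$, so $\phi$ is a morphism of algebras.
\end{proof}

\begin{lemm}\label{lem:identify}
For $S\subset Z$ the subcomplex $\Omf(X)_{(S,c)}$ equals $\Oms(\MOp)(S;c)$ if $c\in\colC_1$, and $\Oms(\QOp)(S;c)$ if $c\in\colC_2$.
\end{lemm}
\begin{proof}
Let $(\NOp',\DOp')$ be a finite pair for $\Oms(\MOp)$. Its components on subsets of $Z$ form a family $B\subset\Omega(X)$ of finite type. The conditions of Definition \ref{def:lf} imply that $(\POp,\MOp,\QOp)\to\pi(\Pi\End_X)$ factors through $\pi(\Pi\End_{X,B})$. By adjunction, $B$ is invariant. Every element of $\Oms(\MOp)$ lies in a finite pair by definition. Every element of $\Oms(\QOp)$ lies in a finite pair of the form $(0,\DOp')$ by Lemma \ref{lem:generated}. This shows one inclusion.

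For the other, put $\KOp=\Oms(\AOp)$ and consider its images under $i^*$ in $\Omega(\POp)$, $\Omega(\QOp)$ and $\Omega(\MOp)$. The first two are stable, since $i$ respects compositions, and so they lie in $\Oms(\POp)$ and $\Oms(\QOp)$. It follows that the third is stable as well. If $\KOp'\subset\KOp$ is a left subcomodule of finite type, then the images of $\KOp'$ in $\Omega(\MOp)$ and $\Omega(\QOp)$ form a finite pair for the third image. By Lemma \ref{lem:generated} that image is thus locally finite, and so it lies in $\Oms(\MOp)$.

Now let $B\subset\Omega(X)$ be invariant and of finite type, and let $\omega\in B_{(S,c)}$. By Lemmas \ref{lem:coefficients} and \ref{lem:AZ}, the pullback of $\omega$ along the action
\[
\AOp(S;c)\times\prod_{s\in S}X_{(\{s\},c_s)}\to X_{(S,c)}
\]
lies in $\KOp(S;c)\otimes\bigotimes_sB_{(\{s\},c_s)}$. Apply $i^*$ to the first factor and evaluate the others at the vertices $1_s$. By \eqref{equ:unit} the result is $\omega$. Hence $\omega\in i^*\KOp(S;c)$, and the previous paragraph applies.
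\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemmas \ref{lem:AZ} and \ref{lem:free}, the family $X$ is a cofibrant algebra over the cofibrant operad $\AOp_Z$. Its components are of finite type by hypothesis. Now combine Theorem \ref{thm:algebra} with Lemma \ref{lem:identify}.
\end{proof}

\section{Rational homotopy theory of bimodules}\label{sec:bimodules}

In this section $\POp$ is a cofibrant simplicial operad and $\COp=\Oms(\POp)$.

\subsection{Cylinder objects}
Let $\DOp$ be any dg cooperad. We construct cylinders by tensoring with a coalgebra structure on the interval, as is done for coalgebras over dg operads in \cite{LGL,PRY}. Let $J$ be the complex with basis $e_0,e_1$ in degree $0$ and $e$ in degree $-1$, where $de=e_1-e_0$. Let $\epsilon\colon J\to\QQ$ be the quasi-isomorphism with $\epsilon(e_0)=\epsilon(e_1)=1$. We place a copy of $J$ in each color. Note that $\QQ$ is a $\COp$-coalgebra through the algebra units of $\COp$.

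\begin{lemm}\label{lem:interval}
There is a $\COp$-coalgebra structure on $J$ for which $e_0,e_1\colon\QQ\to J$ and $\epsilon\colon J\to\QQ$ are morphisms of coalgebras.
\end{lemm}
\begin{proof}
Let $\EOp\subset\CoEnd_J$ be the suboperad defined by $\delta(e_a)=1\otimes e_a^{\otimes T}$ for $a=0,1$. A map $K\to\EOp(T;c)$ is determined by the image of $e$. This may be any $z\in\Omega(K)\otimes J^{\otimes T}$ of degree $-1$ with
\[
dz=w:=1\otimes(e_1^{\otimes T}-e_0^{\otimes T}).
\]
Let $I$ be the kernel of $\epsilon^{\otimes T}$, which is acyclic. Both $w$ and $z$ lie in $\Omega(K)\otimes I$, the latter because $\Omega(K)$ vanishes in degree $-1$.

Given such a $z$ for $K=\partial\Delta^n$, extend it to an element $\tilde z\in\Omega_n\otimes I$. Then $d\tilde z-w$ is a cocycle in the acyclic complex $\ker(\Omega_n\to\Omega(\partial\Delta^n))\otimes I$. Subtracting a primitive of it from $\tilde z$ gives an extension that satisfies the equation. So each $\EOp(T;c)$ is a contractible Kan complex.

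Since $\POp$ is cofibrant, its morphism to the terminal operad lifts to $\EOp$. Lemma \ref{lem:coefficients} now gives the coalgebra structure. It is compatible with $e_0$ and $e_1$ by the definition of $\EOp$, and with $\epsilon$ because $z$ has coefficients in $I$.
\end{proof}

\begin{lemm}\label{lem:cylinder}
For $\NOp\in\BiModc_{\COp,\DOp}$ the fold map factors in $\BiModc_{\COp,\DOp}$ as
\[
\NOp\oplus\NOp\to\Cyl(\NOp)\to\NOp,
\]
where the first map is injective in positive degrees and the second is a quasi-isomorphism.
\end{lemm}
\begin{proof}
The complexes $\NOp(S;c)\otimes J$ form a $\mathbb Z$-graded bicomodule. The right coaction is that of $\NOp$. The left coaction applies $\lambda_f^*$ and $\delta_T$, and then multiplies the two resulting factors in $\COp(T;c)$. It is coassociative because the cocompositions of $\COp$ are algebra maps. It commutes with the right coaction because $\delta_T$ does not depend on $S$. By Lemma \ref{lem:interval} we have morphisms $\NOp\oplus\NOp\to\NOp\otimes J\to\NOp$, of which the first is injective and the second is a quasi-isomorphism.

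Let $\Cyl(\NOp)$ be the quotient of $\NOp\otimes J$ by the elements of degree $-1$ and their differentials. This changes neither the positive degrees nor the cohomology in degrees $\geq0$. Every chain map from a component of $\NOp\otimes J$ to a non-negatively graded complex factors through the quotient. This applies to the map to $\NOp$, and to the coactions followed by the projections to $\COp(T;c)\otimes\Cyl(\NOp)[f]$ and $\Cyl(\NOp)(T;c)\otimes\DOp[f]$. So $\Cyl(\NOp)$ is a dg bicomodule that factors the fold map as required. It is locally finite, since for a finite pair $(\NOp',\DOp')$ the image of $\NOp'\otimes J$ forms a finite pair with $\DOp'$.
\end{proof}

\subsection{Model category structure}
Following the two-step scheme of Fresse \cite{FresseBook,FresseExt}, we first treat dg bicomodules and then add the products.

\begin{prop}\label{prop:model}
Let $\DOp$ be a Hopf cooperad.
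\begin{enumerate}
\item The category $\BiModc_{\COp,\DOp}$ is a combinatorial model category, with the quasi-isomorphisms as weak equivalences and the maps that are injective in positive degrees as cofibrations.
\item The category $\HBiModc_{\COp,\DOp}$ is a combinatorial model category, with weak equivalences and fibrations detected in $\BiModc_{\COp,\DOp}$. Its (acyclic) cofibrations are arity-wise (acyclic) cofibrations in $\dgCom$, and its cofibrant objects are arity-wise cofibrant.
\end{enumerate}
\end{prop}
\begin{proof}
Given a diagram of bicomodules $\NOp_\alpha$, let $\NOp$ be its arity-wise colimit in $\dgVect$. The maps
\[
\NOp_\alpha(S;c)\to\COp(T;c)\otimes\NOp_\alpha[f]\to\COp(T;c)\otimes\NOp[f]
\]
are compatible, and so are the analogous maps for the right coaction. They make $\NOp$ a bicomodule and the colimit of the diagram. The same applies to Hopf bicomodules, with colimits taken in $\dgCom$. In both cases the colimit is locally finite by Lemma \ref{lem:lf}. So both categories are cocomplete, with colimits computed arity-wise.

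Let $\kappa$ be an infinite cardinal bounding the number of colors. Up to relabeling there are at most $\kappa$ arities and structure maps. Start from at most $\kappa$ elements of a bicomodule. Close them countably many times under the linear operations, the differential, relabeling, and taking tensor factors of coactions, and in the Hopf case also under units and products. The result is a subobject with at most $\kappa$ elements in each arity, and it is locally finite by Lemma \ref{lem:lf}(1). Such objects form a set up to isomorphism. They are $\kappa^+$-presentable, since a morphism out of one of them is given by at most $\kappa$ elements subject to at most $\kappa$ equations. Every object is the $\kappa^+$-directed union of such subobjects. Hence both categories are locally presentable.

For (1) we apply Theorem \ref{thm:left} to the forgetful functor to a product of copies of $\dgVect$. Let $q\colon\NOp_1\to\NOp_2$ have the right lifting property against all cofibrations. Lifting against $0\to\NOp_2$ gives a section $s$ of $q$. Lifting against $\NOp_1\oplus\NOp_1\to\Cyl(\NOp_1)$ extends $(\id,sq)$ to the cylinder. The two inclusions into the cylinder agree on cohomology, so $sq$ induces the identity on cohomology. Thus $q$ is a quasi-isomorphism.

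For (2), the forgetful functor has a left adjoint. It applies $\Sym$ in each arity and extends the coactions multiplicatively, and the result is locally finite by Lemma \ref{lem:lf}(2). This functor sends (acyclic) cofibrations to arity-wise (acyclic) cofibrations of algebras. Since colimits are computed arity-wise, relative cell complexes built from such maps, and their retracts, have the same property. So Theorem \ref{thm:right} applies, and the assertion on (acyclic) cofibrations follows too. The assertion on cofibrant objects holds because the initial object is $\QQ$ in each arity.
\end{proof}

\subsection{Rational homotopy theory}
Now let $\DOp=\Oms(\QOp)$ for a simplicial operad $\QOp$.

\begin{prop}\label{prop:quillen}
The adjunction $\Oms\colon\BiMod_{\POp,\QOp}\rightleftarrows(\HBiModc_{\COp,\DOp})^{op}\colon\G$ of Proposition \ref{prop:adjunction} is a Quillen adjunction.
\end{prop}
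\begin{proof}
An (acyclic) cofibration of Hopf bicomodules is arity-wise an (acyclic) cofibration of algebras. Its image under $\G$ is therefore arity-wise an (acyclic) Kan fibration.
\end{proof}

For a cofibrant bimodule $\MOp$, choose a cofibrant replacement $\NOp\to\Oms(\MOp)$ and set $\MOp^\QQ=\G(\NOp)$. As for any Quillen adjunction, we get for cofibrant $\MOp'$ a weak equivalence of derived mapping spaces
\[
\Map^h(\MOp',\MOp^\QQ)\simeq\Map^h(\Oms(\MOp),\Oms(\MOp')).
\]

\begin{thm}\label{thm:equivalence}
Let $\POp$ and $\QOp$ be cofibrant, and let $\QOp$ be of finite type.
\begin{enumerate}
\item Let $\MOp$ be a cofibrant bimodule that is arity-wise nilpotent and of finite type. Then $\Oms(\MOp)$ is arity-wise of finite Sullivan type, and the derived unit $\MOp\to\MOp^\QQ$ is arity-wise the rationalization.
\item Let $\NOp$ be a cofibrant Hopf bicomodule that is arity-wise of finite Sullivan type, and let $\MOp\to\G(\NOp)$ be a cofibrant replacement. Then $\MOp$ is arity-wise rational, nilpotent and of finite type, and the derived counit $\NOp\to\Oms(\MOp)$ is a quasi-isomorphism.
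\end{enumerate}
\end{thm}
\begin{proof}
In (1), let $\NOp\to\Oms(\MOp)$ be a cofibrant replacement. In both parts we then have, in each arity, the composite
\begin{equation}\label{equ:composite}
\NOp(S;c)\to\Oms(\MOp)(S;c)\to\Omega(\MOp(S;c)),
\end{equation}
which is adjoint to $\MOp(S;c)\to\G(\NOp(S;c))$. Its source is a cofibrant algebra by Proposition \ref{prop:model}.

In (1) the second map is a quasi-isomorphism by Theorem \ref{thm:comparison}. So \eqref{equ:composite} is a cofibrant replacement in $\dgCom$, and Theorem \ref{thm:BG}(2) gives the result. In (2), Theorem \ref{thm:BG}(1) shows that $\MOp$ has the stated properties and that \eqref{equ:composite} is a quasi-isomorphism. The second map is again a quasi-isomorphism by Theorem \ref{thm:comparison}, and hence so is the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:model} and \ref{prop:quillen}. Part (3) is Corollary \ref{cor:operads} and Theorem \ref{thm:comparison}. By Theorem \ref{thm:equivalence}, the derived functors map the two subcategories in (4) to each other, and the derived unit and counit are isomorphisms on them. This proves (4).
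\end{proof}

\section{Special cases and variants}\label{sec:special}

\subsection{Algebras over an operad}
Take $\colC_2=\emptyset$. The only $\colC_2$-colored set is then the empty one, so bimodules are exactly $\POp$-algebras. A Hopf bicomodule is a Hopf $\COp$-coalgebra, that is, a family $A$ of dg commutative algebras with equivariant, counital and coassociative algebra maps $A_c\to\COp(T;c)\otimes A^{\otimes T}$. It is locally finite if it is the union of its dg subcoalgebras of finite type. Theorem \ref{thm:main} becomes the following statement.

\begin{cor}\label{cor:algebras}
Let $\POp$ be any cofibrant simplicial operad. The locally finite Hopf $\Oms(\POp)$-coalgebras form a model category, whose opposite is related to simplicial $\POp$-algebras by a Quillen adjunction $(\Oms,\G)$. For a cofibrant $\POp$-algebra $X$ of finite type, $\Oms(X)\to\Omega(X)$ is a quasi-isomorphism. The homotopy category of rational nilpotent $\POp$-algebras of finite type is contravariantly equivalent to that of the locally finite Hopf $\Oms(\POp)$-coalgebras of finite Sullivan type.
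\end{cor}

A weak equivalence between $\Sigma$-cofibrant simplicial operads induces a Quillen equivalence on algebras \cite[Theorem 4.1]{BMColored}. After cofibrant replacement, the corollary therefore describes the algebras over every $\Sigma$-cofibrant colored operad.

\subsection{Positive arities and the conilpotent theory}\label{sec:positive}
In this subsection we index all collections by non-empty sets only, so that only surjective maps $f$ occur. For one-colored operads, Lemma \ref{lem:lf}(3) shows that $\HBiModc_{\COp,\DOp}$ is then the category of all Hopf bicomodules, as in \cite{Willwacher}.

\begin{prop}
In positive arities, Proposition \ref{prop:model} holds for arbitrary Hopf cooperads $\COp$ and $\DOp$, conilpotent or not, and Proposition \ref{prop:quillen} holds for arbitrary simplicial operads $\POp$ and $\QOp$.
\end{prop}
\begin{proof}
The assumption on $\COp$ was used only to construct cylinders. For $r\geq1$ let $L_r\subset\Omega_1=\QQ[t,dt]$ be spanned by $1,t,\dots,t^r$ and their differentials, and let $J_r$ be the dual complex, in degrees $-1$ and $0$. The evaluations at the endpoints are linearly independent elements $e_0,e_1\in J_r$, and the dual of the unit is a quasi-isomorphism $J_r\to\QQ$. For a surjection $S\to T$, the product $\bigotimes_tL_{|S_t|}\to L_{|S|}$ and the inclusion $L_{|T|}\subset L_{|S|}$ dualize to maps
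\[
J_{|S|}\to\bigotimes_{t\in T}J_{|S_t|},\qquad J_{|S|}\to J_{|T|}.
\]
Tensoring them with $\lambda_f^*$ and $\rho_f^*$, respectively, makes $\NOp(S;c)\otimes J_{|S|}$ a $\mathbb Z$-graded bicomodule. Its truncation is a cylinder, as in Lemma \ref{lem:cylinder}.
\end{proof}

Let $\Oms^{\mathrm{con}}$ denote the functors of \cite{FresseExt,Willwacher}, which are defined with conilpotent cooperads. Their adjunction units and Proposition \ref{prop:adjunction} give a morphism of Hopf triples
\begin{equation}\label{equ:conilpotent}
\Oms^{\mathrm{con}}(\POp,\MOp,\QOp)\to(\Oms(\POp),\Oms(\MOp),\Oms(\QOp))
\end{equation}
that commutes with the comparison maps to $\Omega$. Operads and bimodules that are cofibrant in positive arities stay cofibrant when we extend them by $\emptyset$ in arity zero. Indeed, this extension is left adjoint to forgetting arity zero, which preserves acyclic fibrations. So for cofibrant $\POp$, $\QOp$ and $\MOp$ satisfying the hypotheses of \cite[Theorem 1]{Willwacher}, both comparison theorems apply and \eqref{equ:conilpotent} is a quasi-isomorphism.

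On the other hand, no conilpotent Hopf cooperad can model an operad $\QOp$ of finite type with $\QOp(1)$ disconnected. If one did, the coalgebra $H^0(\QOp(1))$ would be conilpotent. The finite monoid $\pi_0\QOp(1)$ would then act on its monoid algebra by unipotent matrices. In characteristic zero, a unipotent matrix with only finitely many distinct powers is the identity. Thus $\pi_0\QOp(1)$ would be trivial.

\appendix

\section{Necessity of the hypotheses}

We show that the comparison in Theorem \ref{thm:main}(3) can fail if $\MOp$ or $\QOp$ is not of finite type, or if one of the operads is not cofibrant. All operads here have one color, and $1$ denotes the initial operad.

\subsection{Finiteness of the bimodule}
Let $\POp$ be free on one unary operation, let $\QOp=1$, and let $\MOp$ be free on one vertex of arity zero. Then $\MOp(0)=\NN$, on which the generator of $\POp$ acts by the shift. By local finiteness, the shifts of an element of $\Oms(\MOp)(0)$ span a finite dimensional space. So $\Oms(\MOp)(0)$ is a proper subspace of $\Omega(\MOp(0))=\QQ^\NN$, and both are concentrated in degree zero.

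\subsection{Finiteness of the right-hand operad}
Let $\POp=1$, and let $\QOp$ be free on the set $\NN$ of nullary operations. Start with the free right $\QOp$-module on a vertex $m$ of arity two and two vertices $u,v$ of arity one. For all $a,b\in\NN$, attach in arity one an edge $e_a$ from $m(a,-)$ to $u$ and an edge $e'_b$ from $m(-,b)$ to $v$. In arity zero we obtain a graph $\Gamma$ with edges
\[
u(b)\xleftarrow{\ e_a(b)\ }m(a,b)\xrightarrow{\ e'_b(a)\ }v(a).
\]
Map $\Gamma$ to $S^1=\Delta^1/\partial\Delta^1$ by sending the edges $e_a(a)$ to the loop and collapsing all the others. Attach cells in arity zero so as to replace $\Gamma$ by the mapping cylinder. The resulting module $\MOp$ is cofibrant. It is of finite type, since $\MOp(0)\simeq S^1$, the spaces $\MOp(1)$ and $\MOp(2)$ have two contractible components each, and the higher arities are empty.

Suppose that a cocycle $\omega\in\Oms(\MOp)(0)$ represents the generator of $H^1(S^1)$. Its pullback to $\MOp(1)\times\QOp(0)$ lies in $\Omega(\MOp(1))\otimes\QQ^\NN$. Hence the matrices
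\[
\alpha_{ab}=\int_{e_a(b)}\omega,\qquad\beta_{ab}=\int_{e'_b(a)}\omega
\]
have finite rank. On $\Gamma$, the cochain given by integrating $\omega$ differs from the pullback of the fundamental cocycle of $S^1$ by the coboundary of some $0$-cochain $g$. Therefore
\[
\alpha_{ab}-\beta_{ab}-g(u(b))+g(v(a))=\begin{cases}1&\text{for $a=b$,}\\0&\text{for $a\neq b$.}\end{cases}
\]
The left-hand side has finite rank and the right-hand side does not, which is a contradiction.

\subsection{Cofibrancy of the operads}\label{sec:ex cofibrant}
Let $\HOp$ be the singular complex of $SU(2)$, viewed as an operad concentrated in arity one. It is connected and of finite type. We claim that $\Oms(\HOp)(1)=\QQ$.

We first show that the group $\HOp_n$ of continuous maps $|\Delta^n|\to SU(2)$ is normally generated by the constant maps. Identify $SU(2)$ with the unit quaternions and consider
\[
(g,h)\mapsto(g\,\mathbf i\,g^{-1})(h\,\mathbf j\,h^{-1})(\mathbf i\mathbf j)^{-1}.
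\]
At $(1,1)$ the two partial derivatives have images spanned by $\mathbf j,\mathbf k$ and by $\mathbf i,\mathbf k$. So this map has a local section near $1$. Hence the normal closure of the constants contains a neighborhood of the identity in the connected topological group $\HOp_n$, and it is the whole group. Since the only proper normal subgroups of $SU(2)$ are central, every homomorphism from $SU(2)$ to a countable group is trivial. The same then holds for $\HOp_n$.

By Lemma \ref{lem:generated}, any $\omega\in\Oms(\HOp)(1)$ lies in a subcomplex $B$ of finite type that is invariant under left multiplication. For each $m$, pullback defines an $\Omega_n$-linear action of $\HOp_n$ on the graded module $\Omega_n\otimes B^{\leq m}$. This module is finitely generated over a countable ring, so its automorphism group is countable and the action is trivial. Thus for every $h\in\HOp_n$ the pullback of $\omega$ along the multiplication $\Delta^n\times\HOp\to\HOp$ by $h$ is $1\otimes\omega$. Restricting to $\Delta^n\times\{1\}$ shows that $h^*\omega$ is the value of $\omega$ at the unit. So $\omega$ is constant, as claimed.

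Now take $\MOp=\HOp$, with $(\POp,\QOp)$ equal to $(\HOp,1)$ or to $(1,\HOp)$. This bimodule is free on one vertex, and hence cofibrant. Evaluating the module factor of the coaction at the unit shows that $\Oms(\MOp)(1)\subset\Oms(\HOp)(1)=\QQ$. So the comparison map misses $H^3(SU(2);\QQ)$. By \eqref{equ:conilpotent}, the same is true of the comparison map for $\Oms^{\mathrm{con}}$.

\end{document}
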